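# The $t^{1/3}$ slowdown in the maximum of branching Brownian motion with a continuum of types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a branching diffusion in $\mathbb R^d$, observed up to time $t$, whose drift, diffusion matrix and branching rate vary smoothly with time and with the state of the particle, on the scale $t$. This includes branching Brownian motion whose diffusion coefficient and branching rate are governed by a slowly mutating type. It is also the process behind Freidlin's geometric optics for the F-KPP equation. The leading order $vt$ of the maximum is the value of a constrained optimization problem over paths.

We prove that the maximum is $vt-wt^{1/3}+o(t^{1/3})$, and we express $w$ through the Lagrange multiplier of that problem and the first zero of the Airy function. We assume no monotonicity, convexity, uniqueness of the optimizer or second-order nondegeneracy, so all phase boundaries are covered. We also prove a dichotomy: when $w=0$, the correction is $O(\log t)$. One consequence is an answer to a question of Belloum and Mallein on multi-type processes with a correction of order $t^{1/3}$.

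## 1. Introduction

Branching Brownian motion (BBM) is the reference model for the extreme values of log-correlated fields. Its particles perform independent Brownian motions and split in two at rate $1$. Bramson [12] placed the highest particle at time $t$ at $\sqrt2t-\frac{3}{2\sqrt2}\log t+O_{\mathbb P}(1)$, and the configuration around it was described in [1, 2]. Much later work asks how this picture changes when the particles are not all alike.

In a *multi-type* BBM, the motion and the branching rate depend on an inherited type. When the types mix quickly, Bramson's correction survives; see [17] for finitely many types and [11] for a related equation with an interval of types. New effects appear when a lineage keeps its type for a time comparable with $t$. Biggins [9] showed that a reducible process can outrun each of its types, which is called *anomalous spreading*. For two types, Belloum and Mallein [4] found the correction to the maximum inside each of three phases. Belloum [3] and Ma and Ren [18] treated the phase boundaries, where the coefficient of $\log t$ jumps; see also [19, 24]. In all these results the correction is at most logarithmic. Belloum and Mallein [4, Section 2.2] asked for a multi-type BBM, possibly with infinitely many types, with a negative correction of order $t^{1/3}$.

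With a continuum of slowly mutating types, a lineage selects a whole path of types instead of one switching time. The same structure governs F-KPP fronts in slowly varying media, whose leading order goes back to Freidlin [15] and Evans and Souganidis [13]. Sharp estimates strictly ahead of such a front were obtained in [6]. To the best of our knowledge, the second term in the position of the front was known only for coefficients that depend on time alone.

In this article we determine the second term for arbitrary smooth coefficients, in any dimension.

### 1.1. Variable speed branching Brownian motion

Suppose that particles branch at rate $1/2$ and have variance $\sigma^2(\tau/t)$ at time $\tau\le t$, where $\sigma>0$ is smooth and $\sigma'<0$. Fang and Zeitouni [14] discovered that the correction is then of order $t^{1/3}$. Maillard and Zeitouni [20] proved that the maximum is
$$
t\int_0^1\sigma\,ds-2^{-1/3}\alpha_1t^{1/3}\int_0^1\sigma^{1/3}|\sigma'|^{2/3}\,ds-\sigma(1)\log t+O_{\mathbb P}(1), \tag{1.1}
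$$
where $-\alpha_1=-2.338\ldots$ is the largest zero of the Airy function $\mathrm{Ai}$. Nolen, Roquejoffre and Ryzhik [22] obtained the $t^{1/3}$ term by PDE methods, and Mallein [21] obtained it for time-inhomogeneous branching random walks. The Airy function also appears, under a different scaling, when the branching rate is linear in space [23].

In (1.1) all particles see the same environment, and the underlying optimization problem is convex. Both properties fail in the model below.

### 1.2. Branching Brownian motion with a continuum of types

Fix $d,k\ge1$. Let $b,\sigma,\beta$ be functions on $[0,1]\times\mathbb R^d$ with values in $\mathbb R^d$, $\mathbb R^{d\times k}$ and $(0,\infty)$, and let $F:\mathbb R^d\to\mathbb R$.

**(A1)** The functions $b,\sigma,\beta$ are $C^2$ and bounded, with bounded first and second derivatives, and $\inf\beta>0$. The function $F$ is $C^2$ with bounded first and second derivatives.

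Given a horizon $t$, start with one particle at the origin. Particles move independently according to
$$
dX(\tau)=b\big(\tfrac\tau t,\tfrac{X(\tau)}t\big)\,d\tau+\sigma\big(\tfrac\tau t,\tfrac{X(\tau)}t\big)\,d\mathsf B(\tau),\qquad 0\le\tau\le t,
$$
where $\mathsf B$ is a standard Brownian motion in $\mathbb R^k$. They split in two at rate $\beta(\tau/t,X(\tau)/t)$. The matrix $\sigma\sigma^{\mathsf T}$ may be degenerate. For a particle $u$ alive at time $t$, let $Z_u(s)=X_u(ts)/t$, $s\in[0,1]$, be its rescaled ancestral path. We study
$$
M_t:=\max_u\ tF(Z_u(1)).
$$

The guiding example is the **type model**. Here $d=k=2$, the state $(x,y)$ consists of a position and a type, and
$$
b=0,\qquad \sigma=\mathrm{diag}(\varsigma(y),1),\qquad \beta=\beta(y),\qquad F(x,y)=x,
$$
with $\varsigma>0$. Then $M_t$ is the maximal position. The rules do not change with time, and $t$ enters them only through the size of the mutations.

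For a *control* $h\in L^2:=L^2([0,1];\mathbb R^k)$, define $z=z^h$ and $K=K^h$ by
$$
\dot z=b(s,z)+\sigma(s,z)h,\qquad \dot K=\beta(s,z)-\tfrac12|h|^2,\qquad z(0)=0,\quad K(0)=0 .
$$
Call $h$ *admissible* if $K^h\ge0$ on $[0,1]$, and set
$$
v:=\sup\{F(z^h(1)):h\text{ admissible}\}. \tag{1.2}
$$
An admissible control attaining $v$ is *optimal*. Our only other assumption says that the observed quantity really diffuses at the final time. It is automatic in the type model.

**(A2)** $\sigma(1,x)^{\mathsf T}\nabla F(x)\ne0$ whenever $F(x)=v$.

Both assumptions are in force throughout.

**Proposition 1.1.** *Optimal controls exist. Every optimal control $h$ is Lipschitz and satisfies $K^h(1)=0$. It has a unique multiplier, that is, a pair $(\lambda,p)$ of Lipschitz functions such that $\lambda$ is positive, nonincreasing and constant on every interval where $K^h>0$, and*
$$
\lambda h=\sigma(s,z)^{\mathsf T}p, \tag{1.3}
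$$
$$
\dot p=-\nabla_x\big[p\cdot(b+\sigma h)+\lambda\beta\big](s,z),\qquad p(1)=\nabla F(z(1)). \tag{1.4}
$$
*The functional*
$$
W(h):=\alpha_1\int_0^1\big(\lambda(s)\beta(s,z(s))\big)^{1/3}\,|\dot\lambda(s)|^{2/3}\,ds
$$
*attains its minimum over the optimal controls.*

We denote this minimum by $w$.

### 1.3. Main results

**Theorem 1.2 (Second order of the maximum).** *As $t\to\infty$,*
$$
\frac{M_t-vt}{t^{1/3}}\longrightarrow-w\qquad\text{in probability.}
$$

In the setting of (1.1) we have $h=p=1$ and $\lambda=\sigma$, which gives back the known constant.

Clearly $w=0$ if and only if some optimal control has constant $\lambda$. In that case much more is true.

**Theorem 1.3 (Dichotomy).** *If $w=0$, there is a constant $C$ such that $\mathbb P(|M_t-vt|\le C\log t)\to1$.*

On a phase boundary several strategies give the same speed. The next result says which of them are used.

**Theorem 1.4 (Paths of extremal particles).** *For every $\eta>0$ there is $\varepsilon>0$ such that the following holds with probability tending to $1$. Every particle $u$ with $tF(Z_u(1))\ge M_t-\varepsilon t^{1/3}$ satisfies $\sup_s|Z_u(s)-z^h(s)|<\eta$ for some optimal $h$ with $W(h)=w$.*

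For time-homogeneous rules without drift, only an increase of the branching rate can cause the slowdown.

**Corollary 1.5.** *Suppose that $b=0$ and that $\sigma,\beta$ do not depend on time. For each optimal $h$ there is a constant $E>0$ such that $\lambda=E/(2\beta(z))$ on $\{K=0\}\cap(0,1)$, and*
$$
W(h)=\frac{\alpha_1E}{2}\int_{\{K=0\}}\Big|\frac{d}{ds}\frac1{\beta(z(s))}\Big|^{2/3}ds. \tag{1.5}
$$
*In particular:*

1. *If $\beta$ is constant, then $w=0$ for every $\sigma$.*
2. *In the type model, suppose that $\beta'>0$ and $\varsigma'\ge0$. Then $w>0$. With $\mathsf v(y)=\sqrt{2\beta(y)}\,\varsigma(y)$, every optimal path satisfies*
$$
K\equiv0,\qquad E=\mathsf v(y(1)),\qquad \dot x=\frac{\mathsf v(y)^2}{E},\qquad \dot y=\sqrt{2\beta(y)\big(1-\mathsf v(y)^2/E^2\big)}.
$$
3. *For Brownian particles on the line with branching rate $\beta(X/t)$, where $\beta'>0$, and $F(x)=x$,*
$$
\int_0^v\frac{dx}{\sqrt{2\beta(x)}}=1,\qquad w=2^{-2/3}\alpha_1\sqrt{\beta(v)}\int_0^v\frac{\beta'(x)^{2/3}}{\beta(x)^{3/2}}\,dx .
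$$

Part 2 answers the question of Belloum and Mallein, in a model scaled with the horizon just as (1.1) is.

**Remark 1.6.** In the type model, $K\equiv0$ forces $\dot x\le\mathsf v(y)$. Anomalous spreading, meaning $v>\sup\mathsf v$, therefore requires a stretch on which $K>0$. Such stretches contribute nothing to $W$. The theorems allow them to alternate arbitrarily often with stretches on which $K=0$.

**Remark 1.7.** Let the coefficients be independent of time, put $\epsilon=1/t$, and let $U^\epsilon$ solve
$$
\partial_sU=\tfrac\epsilon2\,\mathrm{tr}(\sigma\sigma^{\mathsf T}D^2U)+b\cdot\nabla U+\epsilon^{-1}\beta\,U(1-U),\qquad U(0,\cdot)=\mathbf 1_{\{F\ge r\}}.
$$
McKean's representation gives $U^\epsilon(1,0)=\mathbb P(M_t\ge rt)$. The transition from $1$ to $0$ thus occurs at $r=v-w\epsilon^{2/3}+o(\epsilon^{2/3})$. This is the first correction to the geometric optics of [13, 15].

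**Remark 1.8.** The dichotomy needs some smoothness. Berestycki, Geldbach and Pain [8] obtain other powers of $t$ for a planar BBM whose branching rate is a non-smooth function of the angle.

We do not identify the coefficient of $\log t$ or the extremal process, both of which are known for two types.

**Question.** When the optimal control is unique and nondegenerate, is $M_t-vt+wt^{1/3}+c\log t$ tight for some $c$? How does $c$ depend on the set $\{K=0\}$?

**Notation convention.** From Section 2 on, time is rescaled to $[0,1]$. Particles branch at rate $t\beta$ and follow $dZ=b\,ds+t^{-1}\sigma\,dB$, where $B$ is a Brownian motion of variance $t$ per unit time. Each particle carries the noise of its ancestral line, and functionals of that line receive the subscript $u$. We often omit the time argument of the coefficients. The supremum norm is $\|\cdot\|$ and the $L^2$ norm is $\|\cdot\|_2$. We write $f\lesssim g$ for $f\le Cg$. Unless stated otherwise, constants depend only on $b,\sigma,\beta,F$.

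### 1.4. Heuristics

About $e^{tK^h(s)}$ particles follow $z^h$ up to time $s$, provided that $K^h$ has not been negative before; see [7] for a precise statement of this kind. This explains (1.2).

The number $\lambda(s)$ is the price, in final position, of one unit of logarithmic population size at time $s$. Each particle carries a random version $S_u$ of $tK$, and to first order $tF(Z_u(1))=vt-\int\lambda\,dS_u$. Where $\lambda$ decreases, $S_u$ is a Brownian motion that must stay above a barrier and pays for its height. Its best height is of order $t^{1/3}$, and the cost is an Airy eigenvalue. This mechanism, and the barrier and moment arguments that capture it, come from [14, 20, 21].

The new difficulty is the second-order term. A deviation $\Delta$ from the reference path changes the environment, and it moves the final position by about $\|\Delta\|^2/t$, with no definite sign. We therefore need $\|\Delta\|\ll t^{2/3}$. For a degenerate optimizer, extremal particles need not be this close to any optimal path.

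We let each particle choose its own reference path. The first $m$ Fourier coefficients of its noise, once rounded, take polynomially many values. For each value we solve a penalized problem that is attracted to those coefficients. The penalty controls the low frequencies of $\Delta$, and Gaussian concentration controls the high ones.

It then remains to show that the Airy cost is stable under this perturbation. This is not automatic, since $\int|\dot\lambda|^{2/3}$ is not lower semicontinuous under uniform convergence. It follows from a connectedness property of the set where the constraint is active, Lemma 5.2(c).

Expanding around an optimal control is the classical Laplace method on Wiener space [5]. Splitting off finitely many directions is a familiar device for degenerate Laplace integrals [10].

## 2. Preliminary results

### 2.1. Brownian motion estimates

For a continuous martingale $N$ started at $0$, we use the standard inequality
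$$
\mathbf P\big(\exists s:\ |N(s)|\ge x,\ \langle N\rangle_s\le y\big)\le2e^{-x^2/(2y)}. \tag{2.1}
$$

Let $\Pi=\Pi_m$ be the orthogonal projection of $L^2$ onto the functions whose coordinates are combinations of $\cos((j-\frac12)\pi s)$, $1\le j\le m$. For a continuous path $R$, put $\Pi\dot R=\sum_e(\int e\cdot dR)\,e$, where $e$ runs over an orthonormal basis of $\Pi L^2$. Put also $R^\perp(s)=R(s)-\int_0^s\Pi\dot R$.

**Lemma 2.1.** *Let $t\ge2$ and $x>0$.*

1. *If $\langle N\rangle_1\lesssim t$, then $\ell(N):=\sup_{s\le1}N(s)^2/(1+\langle N\rangle_s)$ satisfies $\mathbf P(\ell(N)\ge x)\lesssim e^{-x/4}\log t$.*
2. *If $R$ is a Brownian motion of variance $t$, then $\mathbf P(m\|R^\perp\|^2/t\ge x)\le C_me^{-cx}$, with $c>0$ independent of $m$.*

*Proof.* For part 1, apply (2.1) on each of the $O(\log t)$ ranges $2^j\le1+\langle N\rangle<2^{j+1}$.

For part 2, use the Karhunen–Loève expansion. Each coordinate of $R^\perp/\sqrt t$ is a continuous centred Gaussian process whose law does not depend on $t$. Its variance is at most $\sum_{j>m}2/((j-\frac12)\pi)^2\lesssim1/m$. Borell's concentration inequality gives the claim. ∎

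**Lemma 2.2.** *Let $f,\tilde g\ge0$ be bounded measurable functions on $[0,1]$, with $\int f>0$ and $\tilde g$ upper semicontinuous. Let $G$ be a continuous Gaussian martingale on $[s_0,1]$ with $G(s_0)=2r$ and $d\langle G\rangle=tf\,ds$. Put*
$$
\mathcal E=\{0<G<\sqrt t\text{ on }[s_0,1],\ G(1)\le3r\}.
$$
*The following hold for large $t$, uniformly in $s_0\le t^{-1/2}$.*

1. *If $r=\varepsilon t^{1/3}$ with $\varepsilon>0$ fixed, then*
$$
\mathbf E\Big[e^{-\int_{s_0}^1\tilde gfG\,ds};\mathcal E\Big]\ge\exp\Big\{-t^{1/3}\Big(2^{-1/3}\alpha_1\int_0^1\tilde g^{2/3}f\,ds+\varepsilon\Big)\Big\}.
$$
2. *If $r=\log t$, then $\mathbf P(\mathcal E)\ge t^{-2}$.*

*Proof.* A bounded upper semicontinuous function is an $L^1$ limit of step functions lying above it. So in part 1 we may assume that $\tilde g$ is a positive step function. Write $G(s)=t^{1/3}\omega(t^{1/3}\int_{s_0}^sf)$, where $\omega$ is a standard Brownian motion started at $2\varepsilon$.

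For $\gamma>0$, let $\mu_A(\gamma)$ be the lowest Dirichlet eigenvalue of $-\frac12\partial_x^2+\gamma x$ on $(0,A)$. It decreases to $2^{-1/3}\alpha_1\gamma^{2/3}$ as $A\to\infty$. The eigenfunction expansion gives, uniformly in $T\ge1$ and $x\in[\varepsilon,3\varepsilon]$,
$$
\mathbf E_x\Big[e^{-\gamma\int_0^T\omega};\ 0<\omega<A\text{ on }[0,T],\ \omega(T)\in[\varepsilon,3\varepsilon]\Big]\ge c_{A,\gamma,\varepsilon}\,e^{-\mu_A(\gamma)T}.
$$
Apply this on each step on which $f$ has positive integral, with $A$ large, and use the Markov property.

For part 2, rescale space by $\sqrt t$. At times in a compact subset of $(0,\infty)$, the Dirichlet heat kernel of $(0,1)$ is comparable to $xy$ for $x,y\le1/2$. Hence $\mathbf P(\mathcal E)\ge c\,t^{-3/2}$. ∎

### 2.2. A penalized optimization problem

For constants $0<\lambda_-<1<\lambda_+$, let $\mathcal L$ be the set of nonincreasing functions from $[0,1]$ to $[\lambda_-,\lambda_+]$. Define
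$$
\Phi(h):=F(z^h(1))+\min_{\lambda\in\mathcal L}\int_0^1\lambda\,dK^h. \tag{2.2}
$$
The choice $\lambda\equiv1$ shows that, with $C$ independent of $\lambda_\pm$,
$$
\Phi(h)\le C(1+\|h\|_2)-\tfrac12\|h\|_2^2. \tag{2.3}
$$

**Definition 2.3.** Let $a\in C^1([0,1];\mathbb R^k)$. A triple $(h,\lambda,p)$ is an *$a$-extremal* if $\lambda$ attains the minimum in (2.2), $p$ solves (1.4), and
$$
\lambda h=\sigma(s,z)^{\mathsf T}p+a=:\varpi .
$$

The next two propositions are proved in Section 5.

**Proposition 2.4.** *The constants $\lambda_\pm$ can be chosen so that the following hold.*

1. *We have $\max\Phi=v$, and the maximizers of $\Phi$ are exactly the optimal controls. Each of them forms a $0$-extremal with its multiplier.*
2. *For $m\ge1$ and $\xi\in\Pi L^2$, the functional $\Phi(h)-\frac m2\|\Pi h-\xi\|_2^2$ has a maximizer $h$. It belongs to an $a$-extremal with $a=m(\xi-\Pi h)$.*
3. *In every extremal, $h$ and $\lambda$ are Lipschitz, and $\|p\|$ is bounded in terms of $\|h\|_2$ only.*

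We fix such $\lambda_\pm$. For an extremal, put $g:=|\dot\lambda|/\lambda^2$.

**Proposition 2.5.**

1. *For each optimal $h$ there is an open set $O\subset\{K=0\}\cap(0,1)$ such that $\lambda$ is $C^1$ with $\dot\lambda<0$ on $O$, and $\dot\lambda=0$ almost everywhere outside $O$. Moreover $g=\tilde g|\varpi|^2$ almost everywhere, for a bounded upper semicontinuous $\tilde g\ge0$ that vanishes outside the closure of $\{K=0\}\cap(0,1)$.*
2. *Let $(h_n,\lambda_n,p_n)$ be $a_n$-extremals with $a_n\to0$ in $C^1$ and $\Phi(h_n)\to v$. Along a subsequence they converge uniformly to an optimal control $h$ and its multiplier. On each compact interval contained in $O$, the function $K^{h_n}$ is constant for large $n$, and $\dot\lambda_n\to\dot\lambda$ uniformly.*

For an optimal $h$ we have $|\varpi|^2=2\beta\lambda^2$ on $O$. Therefore
$$
W(h)=\int_0^1\lambda\vartheta_h\,ds,\qquad\text{where }\vartheta_h:=\alpha_1\big(|\varpi|^2/2\big)^{1/3}g^{2/3}. \tag{2.4}
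$$

### 2.3. Many-to-one lemma and expansion around an extremal

Let $\mathbf P$ be the law of a single particle $(Z,B)$. Fix an extremal, and define $\mathbf Q$ by
$$
\frac{d\mathbf Q}{d\mathbf P}=\exp\Big\{\int_0^1h\cdot dB-\frac t2\int_0^1|h|^2ds\Big\}.
$$
Under $\mathbf Q$, the process $R=B-t\int_0^\cdot h$ is a Brownian motion of variance $t$. Put
$$
\Delta=t(Z-z),\qquad D=t(\beta(Z)-\beta(z)),\qquad S(s)=t\int_0^s\Big(\beta(Z)+\frac{|h|^2}2\Big)-\int_0^sh\cdot dB.
$$
Then $|D|\lesssim|\Delta|$ and
$$
dS=t\,dK+D\,ds-h\cdot dR. \tag{2.5}
$$

Let $\kappa\le1$ be a stopping time, and let $Y\ge0$ be determined by the path up to $\kappa$. The many-to-one lemma (see [16]) and Girsanov's theorem give
$$
\mathbb E\sum_{u\text{ stopped at }\kappa}Y_u=\mathbf E\big[e^{t\int_0^\kappa\beta(Z)}Y\big]=\mathbf E_{\mathbf Q}\big[e^{S(\kappa)}Y\big]. \tag{2.6}
$$
For the descendants of a particle alive at time $s_0$, the same holds with $S(\kappa)-S(s_0)$ in the exponent.

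Given $s_0\in[0,1)$, introduce the $\mathbf Q$-martingales
$$
N'(s)=\int_{s_0}^s(\sigma(Z)-\sigma(z))\,dR,\qquad N(s)=\int_{s_0}^sp\cdot dN'.
$$

**Lemma 2.6.** *The following hold with constants that depend on the extremal only through a bound on $\|h\|_2$, and with $\|\Delta\|$ taken over $[s_0,1]$. The brackets at time $s$ of $N$ and of the coordinates of $N'$ are $\lesssim\min\{t,\ t^{-1}\int_{s_0}^s|\Delta|^2\}$. Moreover,*
$$
|\Delta(s)|\lesssim|\Delta(s_0)|+\sup_{[s_0,s]}|R-R(s_0)|+|N'(s)|+\Big(\int_{s_0}^s|\Delta|^2\Big)^{1/2}, \tag{2.7}
$$
$$
\begin{aligned}
tF(Z(1))+\int_{s_0}^1\lambda\,dS+\int_{s_0}^1a\cdot dR
={}&t\Phi(h)-t\int_0^{s_0}\lambda\,dK+p(s_0)\cdot\Delta(s_0)\\
&+N(1)+O(\|\Delta\|^2/t).
\end{aligned} \tag{2.8}
$$

*Proof.* The bracket bounds hold because $p$ is bounded and $\sigma$ is bounded and Lipschitz. Next,
$$
d\Delta=t\big[(b+\sigma h)(Z)-(b+\sigma h)(z)\big]ds+\sigma(z)\,dR+dN'.
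$$
The drift is $O((1+|h|)|\Delta|)$, and we bound its integral by Cauchy–Schwarz. The function $s\mapsto\sigma(s,z(s))$ has total variation $O(1+\|h\|_2)$, so the second term can be integrated by parts. This gives (2.7).

Let $\mathcal H(s,x)=p(s)\cdot(b(s,x)+\sigma(s,x)h(s))+\lambda(s)\beta(s,x)$, so that $\dot p=-\nabla\mathcal H(z)$. By (2.5) and the relation $\lambda h=\sigma(z)^{\mathsf T}p+a$,
$$
d(p\cdot\Delta)+\lambda\,dS+a\cdot dR=t\lambda\,dK+t\big[\mathcal H(Z)-\mathcal H(z)-\nabla\mathcal H(z)\cdot(Z-z)\big]ds+dN.
$$
The middle term on the right is $O((1+|h|)|\Delta|^2/t)\,ds$. Integrate, and use
$$
tF(Z(1))=tF(z(1))+p(1)\cdot\Delta(1)+O(|\Delta(1)|^2/t).
$$
This gives (2.8). ∎

### 2.4. A barrier estimate

Given an extremal, a step function $\vartheta\ge0$, a time $s_0$ and a value $\Gamma(s_0)>0$, define
$$
d\Gamma=\lambda\,(dS-t^{1/3}\vartheta\,ds). \tag{2.9}
$$
Since $d(1/\lambda)=g\,ds$, we have
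$$
S(s)-S(s_0)=\frac{\Gamma(s)}{\lambda(s)}-\frac{\Gamma(s_0)}{\lambda(s_0)}+\int_{s_0}^s\big(t^{1/3}\vartheta-g\Gamma\big). \tag{2.10}
$$

**Lemma 2.7.** *Let $h$ be optimal and let $\varepsilon>0$. There are constants $\delta,C_\varepsilon>0$ and a step function $\vartheta$ supported in $O$, with $0\le\vartheta\le\vartheta_h$ and $\int(\vartheta_h-\vartheta)\le\varepsilon$, such that the following holds.*

*Take extremals converging to $h$ as in Proposition 2.5(2); the constant sequence is allowed. Define $\mathbf Q,S,\Delta,\Gamma$ from the $n$-th extremal. Let $\kappa$ be the first time $s\ge s_0$ at which $\Gamma=0$, or $|\Delta|\ge\delta t^{2/3}$, or $s=1$. Then for large $n$ and $t$, uniformly in $s_0$ and in the state at time $s_0$,*
$$
\mathbf E_{\mathbf Q}\exp\Big\{S(\kappa)-S(s_0)-\frac{\Gamma(\kappa)}{\lambda_n(\kappa)}\Big\}\le C_\varepsilon\, e^{-\Gamma(s_0)/\lambda_+}.
$$

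*Proof.* By (2.10), it suffices to bound $\mathbf E_{\mathbf Q}L(\kappa)$, where $L(s)=\exp\int_{s_0}^s(t^{1/3}\vartheta-g_n\Gamma)$.

Fix $0<\alpha<\alpha'<\alpha_1$ and set $\Psi(\zeta)=\mathrm{Ai}(\zeta-\alpha')+\eta$ for $\zeta\ge0$. Then
$$
\Psi''+(\alpha-\zeta)\Psi=-(\alpha'-\alpha)\mathrm{Ai}(\zeta-\alpha')+\eta(\alpha-\zeta).
$$
The function $\mathrm{Ai}(\zeta-\alpha')$ is positive on $[0,\infty)$, hence bounded below on $[0,\alpha+1]$. So for small $\eta>0$ the right side is at most $-\eta$ on $[0,\infty)$. Since $\Psi'$ and $\Psi''$ are bounded, there is $\delta_1>0$ with
$$
\Psi''+\delta_1(|\Psi'|+|\Psi''|)+(\alpha-\zeta)\Psi\le0\quad\text{on }[0,\infty). \tag{2.11}
$$

Choose finitely many disjoint compact intervals $I_i\subset O$ and constants $f_i,g_i>0$ such that, for the limiting control,
$$
g>g_i\quad\text{and}\quad f_i<|\varpi|^2<(1+\delta_1)f_i\qquad\text{on }I_i.
$$
Put $\theta_i=(f_i/2)^{1/3}g_i^{2/3}$ and $\vartheta=\sum_i\alpha\theta_i\mathbf 1_{I_i}$. The functions $g$ and $\varpi$ are bounded and continuous on $O$. Taking $\alpha$ near $\alpha_1$, and then short intervals that almost exhaust $O$, we can arrange that $\int(\vartheta_h-\vartheta)\le\varepsilon$.

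For large $n$ the same inequalities hold for $g_n$ and $\varpi_n$, and $K^{h_n}$ is constant on $I_i$. On $I_i$ we thus have
$$
d\Gamma=\lambda_n(D-t^{1/3}\vartheta)\,ds-\varpi_n\cdot dR.
$$
Set $\zeta=(2g_i/(tf_i))^{1/3}\Gamma$. Before $\kappa$:

- half of its bracket grows at a rate in $t^{1/3}\theta_i\,[1,1+\delta_1]$;
- $g_n\Gamma\ge t^{1/3}\theta_i\zeta$;
- its drift is $O(\delta t^{1/3}+1)$, which is at most $\delta_1\theta_it^{1/3}$ in absolute value when $\delta$ is small and $t$ is large.

By Itô's formula and (2.11), $L\Psi(\zeta)$ stopped at $\kappa$ is a supermartingale on $I_i$. So $\mathbf E_{\mathbf Q}L(s\wedge\kappa)$ grows by a factor of at most $\|\Psi\|/\eta$ across each $I_i$. Between the intervals, $L(s\wedge\kappa)$ is nonincreasing. ∎

## 3. The upper bound

For a closed set $\mathcal A\subset C([0,1];\mathbb R^d)$, put
$$
w(\mathcal A)=\inf\{W(h):h\text{ optimal},\ z^h\in\mathcal A\}\in[0,\infty].
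$$

**Proposition 3.1.** *There is a constant $C$ such that $\mathbb P(M_t\le vt+C\log t)\to1$. Moreover, for every closed $\mathcal A$ and every $w'<w(\mathcal A)$,*
$$
\mathbb P\big(\exists u:\ Z_u\in\mathcal A,\ tF(Z_u(1))\ge vt-w't^{1/3}\big)\to0.
$$

The proof uses the following lemma, whose proof closes this section.

**Lemma 3.2.** *Let $w''<w(\mathcal A)$. There is $\delta>0$ such that, for $t\ge1/\delta$ and every $a$-extremal satisfying*
$$
\|a\|_{C^1}\le\delta,\qquad\Phi(h)\ge v-\delta,\qquad\operatorname{dist}(z^h,\mathcal A)\le\delta, \tag{3.1}
$$
*we have*
$$
\mathbb P\Big(\exists u:\ \|\Delta_u\|\le\delta t^{2/3},\ \int_0^1\lambda\,dS_u\le w''t^{1/3}\Big)\le e^{-\delta t^{1/3}}.
$$

*Proof of Proposition 3.1.* We fix a large integer $m$ and then let $t\to\infty$. Constants depend on $m$ only where this is shown. We take $s_0=0$ in Lemma 2.6.

**Step 1: reference paths.** Let $\bar\beta=\sup\beta$. Let $\Xi_t$ be the set of $\xi\in\Pi L^2$ with $\|\xi\|_2\le\sqrt{2\bar\beta}+2$ whose coordinates in a fixed orthonormal basis lie in $t^{-1}\mathbb Z$. It has at most $(Ct)^{mk}$ elements.

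Under $\mathbf P$, the variable $\|\Pi\dot B\|_2^2/t$ is chi-squared with $mk$ degrees of freedom. By (2.6), with probability tending to $1$ all particles satisfy $\|\Pi\dot B_u\|_2\le(\sqrt{2\bar\beta}+1)t$. On this event, each $u$ has a *code* $\xi\in\Xi_t$ such that
$$
\|\Pi\dot B_u-t\xi\|_2\le\sqrt{mk}. \tag{3.2}
$$

To each $\xi\in\Xi_t$ attach an extremal from Proposition 2.4(2). Comparison with the control $\xi$ itself gives $\Phi(h)\ge\Phi(\xi)\ge-C$. So $\|h\|_2\lesssim1$ by (2.3), and the constants in Lemma 2.6 depend neither on $\xi$ nor on $m$.

**Step 2: bounds valid for all particles.** For one such extremal, set
$$
\Theta=\ell(N)+\sum_{i=1}^d\ell(N_i')+m\|R^\perp\|^2/t.
$$
By Lemma 2.1, $\mathbf E_{\mathbf Q}e^{c\Theta}\le C_m\log t$ for some $c>0$ independent of $m$. Let $j=mk+1$. With probability at least $1-C_mt^{-j}\log t$, every particle satisfies
$$
\min_sS_u(s)\ge-j\log t,\qquad c\,\Theta_u\le S_u(1)+j\log t,\qquad S_u(1)\le Ct. \tag{3.3}
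$$
The first bound follows from (2.6) at the hitting time of $-j\log t$. The second follows from Markov's inequality, because $\mathbb E\sum_ue^{c\Theta_u-S_u(1)}=\mathbf E_{\mathbf Q}e^{c\Theta}$. The third follows from (2.6) and the Gaussian tail of $\int h\cdot dB$ under $\mathbf P$.

By a union bound, with probability tending to $1$, (3.3) holds for all codes at once. We work on this event. Since $\int\lambda\,dS=\lambda(1)S(1)+\int S|\dot\lambda|$, (3.3) implies
$$
\Theta_u\lesssim\int_0^1\lambda\,dS_u+C_m\log t\qquad\text{and}\qquad\Theta_u\lesssim t. \tag{3.4}
$$

**Step 3: absorbing the quadratic terms.** Fix a particle, use the extremal attached to its own code, and drop the subscript $u$. Put $q=t\|a\|_2^2/m$. By (3.2),
$$
\Pi\dot R=t(\xi-\Pi h)+O_m(1)=ta/m+O_m(1).
$$
Since $a\in\Pi L^2$ and $\|R\|\le\|\Pi\dot R\|_2+\|R^\perp\|$, it follows that
$$
\int_0^1a\cdot dR=q+O_m(1),\qquad\frac{\|R\|^2}t\lesssim1+\frac{q+\Theta}m.
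$$

By (2.7) and the definition of $\Theta$,
$$
|\Delta(s)|^2\lesssim\|R\|^2+\Theta+(1+\Theta/t)\int_0^s|\Delta|^2.
$$
As $\Theta\lesssim t$, Gronwall's lemma yields
$$
\rho:=1+\frac{\|\Delta\|^2}t\lesssim1+\frac{q+\Theta}m. \tag{3.5}
$$
The last two terms of (2.8) are therefore bounded by a constant times
$$
\sqrt{\Theta\rho}+\rho\lesssim m^{-1/2}\Theta+m^{1/2}\rho\lesssim m^{-1/2}(q+\Theta)+m^{1/2}.
$$
Inserting this into (2.8) and using (3.4), we obtain
$$
vt-tF(Z(1))\ \ge\ t\big(v-\Phi(h)\big)+\Big(1-\frac C{\sqrt m}\Big)\Big(\int_0^1\lambda\,dS+q\Big)-C_m\log t. \tag{3.6}
$$
Take $m$ with $C/\sqrt m\le1/2$. We have $\Phi\le v$, $q\ge0$ and $\int\lambda\,dS\ge-C_m\log t$. This proves the first assertion.

**Step 4: the Airy cost.** By the first assertion we may assume $w'\ge0$. Choose $w''\in(w',w(\mathcal A))$, and take $\delta$ from Lemma 3.2. Suppose that our particle satisfies $Z\in\mathcal A$ and $tF(Z(1))\ge vt-w't^{1/3}$. If $m$ is large enough, then (3.4) and (3.6) give, for large $t$,
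$$
\int_0^1\lambda\,dS\le w''t^{1/3},\qquad q+\Theta+t\big(v-\Phi(h)\big)\lesssim(1+w'')t^{1/3}.
$$
By (3.5), a further increase of $m$ ensures that $\|\Delta\|\le\delta t^{2/3}$.

Also $\|a\|_2^2=mq/t\to0$, and all norms on $\Pi L^2$ are equivalent. Hence the extremal satisfies (3.1) for large $t$. By Lemma 3.2, the probability that such a particle exists for some code is at most $(Ct)^{mk}e^{-\delta t^{1/3}}$, which tends to $0$. ∎

*Proof of Lemma 3.2.* Suppose that the statement fails along $\delta_n\to0$, $t_n\ge1/\delta_n$ and a sequence of extremals. By Proposition 2.5, we may assume that they converge to an optimal $h$ with $z^h\in\mathcal A$. In particular $W(h)>w''$.

Apply Lemma 2.7 with $\varepsilon$ so small that $\int\lambda_n\vartheta\ge w''+\varepsilon$ for large $n$. This is possible by (2.4). Take $s_0=0$ and $\Gamma(0)=\varepsilon t_n^{1/3}$.

A particle as in the statement has $\Gamma(1)\le0$. For large $n$, its line of descent therefore satisfies $\Gamma(\kappa)=0$. By (2.6) and Lemma 2.7, the expected number of such stopped lines is at most $C_\varepsilon\exp(-\varepsilon t_n^{1/3}/\lambda_+)$. For large $n$ this is smaller than $\exp(-\delta_nt_n^{1/3})$, a contradiction. ∎

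## 4. The lower bound and proofs of the theorems

Fix an optimal control $h$ with $W(h)=w$. In this section constants may depend on $h$. We treat two cases together:

- **Case A:** $r=\varepsilon t^{1/3}$, with $\varepsilon\in(0,1)$ fixed.
- **Case B:** $w=0$ and $r=\log t$.

**Lemma 4.1.** *There is a constant $C$, independent of $\varepsilon$, such that the following holds for large $t$. Consider a particle alive at a time $s_0\le t^{-1/2}$, with $|\Delta(s_0)|\le\sqrt t$. With probability at least $e^{-Cr}$, it has a descendant $u$ such that*
$$
tF(Z_u(1))\ge vt-wt^{1/3}-C\big(r+ts_0+|\Delta(s_0)|\big). \tag{4.1}
$$

We first deduce the theorems and then prove the lemma.

*Proof of Theorems 1.2 and 1.3.* Take $s_0=Lr/t$. The population at time $s_0$ dominates a Yule process of rate $\inf\beta$ at time $Lr$. If $L$ is large, it has at least $e^{2Cr}$ members with probability tending to $1$.

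Under $\mathbf P$, $\Delta(s_0)$ is the sum of a drift $O(Lr)$ and a martingale with bracket $O(Lr)$. By (2.1) and (2.6), there is $L'$ such that, with probability tending to $1$, all particles satisfy $|\Delta_u(s_0)|\le L'r$.

Apply Lemma 4.1 independently to these particles. They all fail with probability at most $\exp(-e^{Cr})$. Hence
$$
\mathbb P\big(M_t\ge vt-wt^{1/3}-C'r\big)\to1,
$$
with $C'$ independent of $\varepsilon$. Now use Proposition 3.1, with $\mathcal A$ the whole path space. Case A gives Theorem 1.2, and Case B gives Theorem 1.3. ∎

*Proof of Theorem 1.4.* Let $\mathcal A$ be the closed set of paths at distance at least $\eta$ from every $z^h$ with $h$ optimal and $W(h)=w$. By Proposition 2.5 and Fatou's lemma, the optimal controls form a compact set on which $W$ is lower semicontinuous. Thus $w(\mathcal A)>w$. Choose $w'\in(w,w(\mathcal A))$ and $\varepsilon=(w'-w)/2$, and combine Proposition 3.1 with Theorem 1.2. ∎

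*Proof of Lemma 4.1.* In Case A, take $\vartheta$ from Lemma 2.7. In Case B, take $\vartheta=0$; then $g=0$, and the bound of Lemma 2.7 is immediate from (2.10).

Define $\Gamma$ by (2.9), with
$$
\Gamma(s_0)=\begin{cases}2r&\text{if }\dot K(0)>0,\\ 2r+t\lambda(s_0)K(s_0)&\text{if }\dot K(0)=0.\end{cases}
$$
In the second case $tK(s_0)\lesssim ts_0^2\le1$, because $\dot K$ is Lipschitz. So $\Gamma(s_0)\le3r$ in both cases. For a constant $C_1$ chosen below, let
$$
\mathcal G=\big\{\Gamma>0\text{ and }|\Delta|\le C_1\sqrt t\text{ on }[s_0,1],\quad\Gamma(1)\le3r,\quad|N(1)|\le r\big\}.
$$
On $\mathcal G$ we have $\int_{s_0}^1\lambda\,dS\le3r+wt^{1/3}$, so (2.8) gives (4.1). Let $\mathcal Y$ be the number of descendants whose line lies in $\mathcal G$. We show that
$$
\mathbb E\mathcal Y^2\le e^{Cr}\,\mathbb E\mathcal Y\qquad\text{and}\qquad\mathbb E\mathcal Y\ge e^{-Cr}.
$$
The lemma then follows from $\mathbb P(\mathcal Y\ge1)\ge(\mathbb E\mathcal Y)^2/\mathbb E\mathcal Y^2$.

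**Step 1: the second moment.** For $u$ alive at time $s$, let $n_u(s)$ be the conditional expected number of its descendants in $\mathcal G$. It vanishes unless the constraints on $\Gamma$ and $\Delta$ hold up to time $s$. If they do, (2.6) and Lemma 2.7 started at time $s$ give $n_u(s)\le C_\varepsilon e^{3r/\lambda_-}$. Decomposing pairs of particles according to their branching time,
$$
\mathbb E[\mathcal Y(\mathcal Y-1)]=2\int_{s_0}^1\mathbb E\sum_{u\text{ alive at }s}t\beta(Z_u(s))\,n_u(s)^2\,ds\lesssim C_\varepsilon\,t\,e^{3r/\lambda_-}\,\mathbb E\mathcal Y .
$$
Since $r\ge\log t$, this gives the bound on $\mathbb E\mathcal Y^2$ for large $t$.

**Step 2: removing the random drift of $\Gamma$.** Let $\mathcal Z^*$ be the set $\{K=0\}$, with the point $0$ removed if $\dot K(0)>0$. It is compact and contains $1$. The function $\varpi=\lambda h$ does not vanish on it: at $s=1$ this is (A2), and at its other points $|h|^2=2\beta$.

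Choose finitely many disjoint closed intervals $[s_j^-,s_j^+]$ on which $\varpi\ne0$, whose interiors relative to $[0,1]$ cover $\mathcal Z^*$. If $\dot K(0)>0$, choose them so that they avoid $0$. Let $\chi$ be the indicator of their union.

If $s_j^->0$, pick $s_j'\in(s_j^-,s_j^+)$ such that $[s_j^-,s_j']$ misses $\mathcal Z^*$. Otherwise put $s_j'=0$. Then $J=\bigcup_j[s_j',s_j^+]$ is a neighbourhood of $\mathcal Z^*$ in $[0,1]$.

Define adapted processes $H$ and $\varphi$, one interval after another, by $H(s_0)=\Gamma(s_0)-2r-t\lambda(s_0)K(s_0)$ and
$$
dH=\big(\lambda D-t^{1/3}\lambda\vartheta-\chi\varphi\big)\,ds-(1-\chi)\,\varpi\cdot dR,
$$
$$
\varphi=\lambda D-t^{1/3}\lambda\vartheta+\sum_{j:\,s_j^->0}\frac{H(s_j^-)}{s_j'-s_j^-}\,\mathbf 1_{[s_j^-,s_j']}.
$$
We set $\varphi=0$ after the first time $\kappa_1$ at which $|\Delta|+|H|\ge C_1\sqrt t$. If some $s_j^-$ equals $0$, then $H(s_0)=0$. So in all cases $H=0$ on $J$ up to time $\kappa_1$.

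The process $\varphi$ is $O(\sqrt t)$. By Girsanov's theorem, there is an equivalent measure $\mathbf Q'$ under which
$$
dR'=dR-\chi\varphi\,\varpi|\varpi|^{-2}\,ds
$$
defines a Brownian motion of variance $t$. Put
$$
G=2r-\int_{s_0}^\cdot\chi\,\varpi\cdot dR',\qquad V=\int_{s_0}^\cdot\big(I-\chi\,\varpi\varpi^{\mathsf T}|\varpi|^{-2}\big)\,dR'.
$$
Under $\mathbf Q'$, these processes are jointly Gaussian and uncorrelated, hence independent. Since $K\dot\lambda=0$, (2.5) and (2.9) give
$$
\Gamma=t\lambda K+G+H. \tag{4.2}
$$

**Step 3: a subevent of $\mathcal G$.** We introduce three events.

- $\mathcal E$ is the event of Lemma 2.2 for $G$, with $f=\chi|\varpi|^2$.
- $\mathcal V$ requires $\|V\|\le C\sqrt t$. If $\dot K(0)>0$, fix $0<s_*<\min_js_j^-$ and $c_*>0$ such that $\lambda\dot K\ge2c_*$ on $[0,s_*]$. In that case $\mathcal V$ also requires $\int_{s_0}^s\varpi\cdot dV<2r+c_*t(s-s_0)$ for all $s\in[s_0,s_*]$.
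- $\mathcal M$ requires $|\log(d\mathbf Q/d\mathbf Q')|\le r$, and $|N|,|N'|\le r$ up to time $\kappa_1\wedge1$.

The second condition in $\mathcal V$ fails with probability at most $e^{-cr}$. So $\mathbf Q'(\mathcal V)\ge1/2$ for a suitable $C$. Under $\mathbf Q'$, the logarithm of the density process, and $N,N'$ stopped at $\kappa_1$, have total drifts and brackets of order $1$. Thus (2.1) gives $\mathbf Q'(\mathcal M^c)\lesssim e^{-cr^2}$.

We claim that $\mathcal E\cap\mathcal V\cap\mathcal M\subset\mathcal G$. We have
$$
dR'=dV-\chi\varpi|\varpi|^{-2}dG,\qquad(1-\chi)\,dR=(1-\chi)\,dV,
$$
and the deterministic coefficients have bounded variation. Integrating by parts, we find on this intersection, for $s\le\kappa_1\wedge1$,
$$
\sup_{[s_0,s]}|H|\lesssim\sqrt t+\int_{s_0}^s|\Delta|,\qquad\text{and then}\qquad\sup_{[s_0,s]}|R-R(s_0)|\lesssim\sqrt t+\int_{s_0}^s|\Delta|.
$$
By (2.7) and Gronwall's lemma, $|\Delta|+|H|\le C_2\sqrt t$ up to time $\kappa_1\wedge1$, where $C_2$ does not depend on $C_1$. We choose $C_1>C_2$. Then $\kappa_1$ is not reached.

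It remains to check that $\Gamma>0$.

- On $J$, (4.2) gives $\Gamma\ge G>0$, and also $\Gamma(1)=G(1)\le3r$.
- If $\dot K(0)>0$, then on $[s_0,s_*]$ we have $d\Gamma\ge c_*t\,ds-\varpi\cdot dV$. So $\Gamma>0$ there by the definition of $\mathcal V$.
- At all other times $K$ is bounded below by a positive constant, so $\Gamma\ge ct-C_1\sqrt t>0$.

This proves the claim.

**Step 4: the first moment.** On the intersection of the three events, $g\Gamma=gG$ almost everywhere, because $K=H=0$ on $O$. By the independence of $G$ and $V$,
$$
\mathbf E_{\mathbf Q}\big[e^{-\int g\Gamma};\mathcal G\big]\ge e^{-r}\Big(\tfrac12\,\mathbf E_{\mathbf Q'}\big[e^{-\int gG};\mathcal E\big]-Ce^{-cr^2}\Big).
$$
Proposition 2.5(1) gives $g=\tilde gf$ and $2^{-1/3}\alpha_1\tilde g^{2/3}f=\vartheta_h$. By Lemma 2.2, the expectation on the right is at least $\exp(-t^{1/3}\int\vartheta_h-2r)$ in both cases. This is much larger than $e^{-cr^2}$. Finally, (2.6) and (2.10) give
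$$
\mathbb E\mathcal Y\ge\exp\Big\{-\frac{3r}{\lambda_-}+t^{1/3}\int_{s_0}^1\vartheta\Big\}\,\mathbf E_{\mathbf Q}\big[e^{-\int g\Gamma};\mathcal G\big]\ge e^{-Cr},
$$
where we used $t^{1/3}\int(\vartheta_h-\vartheta)\le r$. ∎

## 5. The optimization problem: proofs of Propositions 1.1, 2.4 and 2.5

### 5.1. Extremals

For now, $0<\lambda_-<1<\lambda_+$ are arbitrary. Outside a countable set, each $\lambda\in\mathcal L$ has the form
$$
\lambda(s)=\lambda_-+(\lambda_+-\lambda_-)\,\nu((s,1])
$$
for a probability measure $\nu$ on $[0,1]$. Then
$$
\int_0^1\lambda\,dK=\lambda_-K(1)+(\lambda_+-\lambda_-)\int K\,d\nu .
$$
So $\lambda$ attains the minimum in (2.2) if and only if $\nu$ is carried by the compact set $\mathcal Z:=\{s:K(s)=\min K\}$.

**Lemma 5.1.** *Proposition 2.4(2) holds. Likewise, $\Phi$ has a maximizer, and every maximizer belongs to a $0$-extremal.*

*Proof.* If $h_n\to h$ weakly, then $z^{h_n}\to z^h$ uniformly, and $\limsup K^{h_n}(s)\le K^h(s)$ for each $s$. Both functionals are therefore weakly sequentially upper semicontinuous. By (2.3), they have maximizers.

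Let $h$ be a maximizer, and put $a=0$ in the unpenalized case. For fixed $\nu$, let $J_\nu$ be the functional obtained by using the corresponding $\lambda$ in (2.2). The usual adjoint computation gives
$$
\nabla J_\nu(h)=\sigma^{\mathsf T}p-\lambda h+a,
$$
where $p$ solves (1.4). As $\nu$ ranges over the probability measures on $\mathcal Z$, these gradients form a convex and weakly compact set $\mathcal C\subset L^2$.

The map $h\mapsto K^h$ is differentiable from $L^2$ to $C[0,1]$. Hence the one-sided derivative of the functional at $h$ in a direction $\eta$ is $\min_{\gamma\in\mathcal C}\langle\gamma,\eta\rangle$. If $0\notin\mathcal C$, this derivative is positive when $\eta$ is the element of $\mathcal C$ of least norm. That contradicts maximality, so $0\in\mathcal C$. ∎

For an extremal, put $\Lambda=|\varpi|/\sqrt{2\beta(z)}$. This function is continuous, and
$$
\dot K=\beta\,(1-\Lambda^2/\lambda^2). \tag{5.1}
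$$
We define $\lambda(0)$ and $\lambda(1)$ as one-sided limits.

**Lemma 5.2.** *Every $a$-extremal has the following properties.*

*(a) The function $\lambda$ is continuous, and locally constant outside $\mathcal Z$. Also $\lambda\ge\Lambda$ on $\mathcal Z\cap[0,1)$, and $\lambda\le\Lambda$ on $\mathcal Z\cap(0,1]$.*

*(b) The norm $\|p\|$ is bounded in terms of $\|h\|_2$ and $\lambda_+$. The functions $z,p,\varpi$ are $C^1$. They and $\lambda,h$ have Lipschitz constants bounded in terms of $\|h\|_2$, $\|a\|_{C^1}$ and $\lambda_\pm$.*

*(c) If $s_1<s_2$ belong to $\mathcal Z$ and $\Lambda$ is strictly decreasing on $[s_1,s_2]$, then $[s_1,s_2]\subset\mathcal Z$.*

*Proof.* (a) At a minimum point $s$ of $K$, the right derivative is nonnegative and the left derivative is nonpositive. By (5.1), $\lambda(s+)\ge\Lambda(s)$ if $s<1$, and $\lambda(s-)\le\Lambda(s)$ if $s>0$. Since $\lambda$ is nonincreasing, it cannot jump on $\mathcal Z\cap(0,1)$. Outside $\mathcal Z$, the measure $\nu$ has no mass.

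(b) By (1.4),
$$
|\dot p|\lesssim(1+|h|)|p|+\lambda, \tag{5.2}
$$
so Gronwall's lemma bounds $p$. Then $h=\varpi/\lambda$ is bounded, and $z,p,\varpi,\Lambda$ are Lipschitz.

Suppose that $0<s<s'<1$ and $\lambda(s)\ne\lambda(s')$. By (a), $\lambda(s)-\lambda(s')=\Lambda(s_1)-\Lambda(s_2)$, where $s_1$ and $s_2$ are the first and last points of $\mathcal Z\cap[s,s']$. Hence $\lambda$ and $h$ are Lipschitz. The differential equations now show that $z,p,\varpi$ are $C^1$.

(c) Let $(r_1,r_2)$ be a component of $[s_1,s_2]\setminus\mathcal Z$. By (a), the constant value of $\lambda$ on it satisfies $\lambda\ge\Lambda(r_1)>\Lambda(r_2)\ge\lambda$, which is impossible. ∎

### 5.2. Multipliers and their stability

*Proof of Proposition 2.4, and of existence and uniqueness in Proposition 1.1.* Parts 2 and 3 of Proposition 2.4 are contained in Lemmas 5.1 and 5.2. Let $h$ maximize $\Phi$, and let $(h,\lambda,p)$ be a $0$-extremal. Since $\Phi(h)\ge\Phi(0)\ge F(z^0(1))$, (2.3) bounds $\|h\|_2$ independently of $\lambda_\pm$.

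**Step 1: the choice of $\lambda_+$.** Let $s\in(0,1)$. If $\mathcal Z$ misses $[s,1]$, then $\lambda(s)=\lambda_-$. Otherwise $\lambda(s)=\lambda(s')\le\Lambda(s')$, where $s'$ is the first point of $\mathcal Z\cap[s,1]$. In both cases,
$$
\lambda(s)\le1+C\sup_{[s,1]}|p|.
$$
By (5.2) and Gronwall's lemma backward in time, $\|p\|$ and $\|\lambda\|$ are bounded independently of $\lambda_\pm$. We take $\lambda_+$ larger than this bound. Then $\nu(\{0\})>0$, so $0\in\mathcal Z$. In other words, $h$ is admissible.

**Step 2: the choice of $\lambda_-$.** Every admissible control satisfies $\Phi=F(z(1))+\lambda_-K(1)$. Thus $\max\Phi\ge v$, and
$$
v-\lambda_-\sup\beta\le F(z(1))\le v.
$$
The point $z(1)$ lies in a fixed ball. By (A2) and compactness, there is $c_1>0$ such that $|\varpi(1)|\ge2c_1$ whenever $\lambda_-$ is small. By (5.2) and the bound on $\|h\|_2$, the function $\varpi$ is $\frac12$-Hölder with a constant independent of $\lambda_-$. So $|\varpi|\ge c_1$ on a fixed interval $[1-\delta_0,1]$.

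Let $\bar s=\sup(\mathcal Z\cap[0,1))$. If $\bar s=1$, then $\lambda(1)=\Lambda(1)$. Otherwise $\lambda$ is constant on $[\bar s,1]$, and the inequality $K(1)\ge K(\bar s)$ gives
$$
\lambda(1)^2\ge\frac{\int_{\bar s}^1|\varpi|^2}{2\int_{\bar s}^1\beta}\ge\frac{\delta_0c_1^2}{2\sup\beta}.
$$
In both cases $\lambda(1)$ has a positive lower bound independent of $\lambda_-$. We take $\lambda_-$ smaller than this bound. Then $\nu(\{1\})>0$, so $K(1)=0$.

It follows that $\max\Phi=F(z(1))=v$ and that $h$ is optimal. Conversely, an optimal control has $\Phi\ge v$, so it maximizes $\Phi$. By Lemma 5.2, the pair $(\lambda,p)$ is a multiplier.

**Step 3: uniqueness.** The difference $(\tilde\lambda,\tilde p)$ of two multipliers solves (1.3) and the linear equation in (1.4), with $\tilde p(1)=0$. Since $h(1)\ne0$, also $\tilde\lambda(1)=0$. Let $[s_1,1]$ be the largest interval on which both functions vanish, and suppose that $s_1>0$.

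If $h(s_1)\ne0$, then $|\tilde\lambda|\le C|\tilde p|$ near $s_1$. If $h(s_1)=0$, then $\dot K(s_1)>0$, so $K(s_1)>0$ and $\tilde\lambda=0$ near $s_1$. In either case, Gronwall's lemma extends the interval to the left, a contradiction. ∎

*Proof of Proposition 2.5.* For an optimal $h$, we have $\mathcal Z=\{K=0\}$. On the closure $\mathcal Z'$ of $\mathcal Z\cap(0,1)$ we have $\Lambda=\lambda>0$, so $\Lambda$ is $C^1$ near $\mathcal Z'$. Let $O$ be the set of interior points of $\mathcal Z\cap(0,1)$ at which $\dot\Lambda<0$.

Almost every $s\in\mathcal Z$ is a limit of points of $\mathcal Z$ from both sides and satisfies $\dot\lambda(s)=\dot\Lambda(s)$. If this derivative is negative, Lemma 5.2(c) shows that $s\in O$. Part 1 follows, with
$$
\tilde g=\mathbf 1_{\mathcal Z'}\,|\dot\Lambda|\,\lambda^{-2}|\varpi|^{-2}.
$$

For part 2, (2.3) bounds $\|h_n\|_2$. By Lemma 5.2(b) and the Arzelà–Ascoli theorem, a subsequence converges uniformly. The differential equations show that $z_n,p_n,\varpi_n$ converge in $C^1$. The limit is a $0$-extremal with $\Phi(h)=v$, so it is an optimal control with its multiplier.

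Let $I\subset O$ be a compact interval, and let $I'\subset O$ be a compact interval containing $I$ in its interior. On $I'$ we have $\Lambda_n\to\Lambda=\lambda$ in $C^1$. So $\Lambda_n$ is strictly decreasing on $I'$ for large $n$.

Since $\lambda$ is strictly decreasing on $I'$, for large $n$ the function $\lambda_n$ is nonconstant on each of the two components of $I'\setminus I$. Each component therefore contains a point of $\mathcal Z_n$. By Lemma 5.2(c), $I\subset\mathcal Z_n$. Hence $K^{h_n}$ is constant on $I$, and $\lambda_n=\Lambda_n\to\lambda$ in $C^1(I)$. ∎

Apply Proposition 2.5(2) to a sequence of optimal controls that minimizes $W$. Fatou's lemma on $O$ shows that the limit attains the infimum. This completes the proof of Proposition 1.1.

### 5.3. Proof of Corollary 1.5

The equations for $z$ and $p$ are Hamilton's equations for
$$
E=\frac{|\sigma(z)^{\mathsf T}p|^2}{2\lambda}+\lambda\beta(z),
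$$
with $\lambda(s)$ as a parameter. Hence $\dot E=\dot\lambda\dot K=0$ almost everywhere, and $E$ is constant. It follows that
$$
\dot K=2\beta(z)-E/\lambda. \tag{5.3}
$$
On $\{K=0\}\cap(0,1)$ we have $\dot K=0$, so $\lambda=E/(2\beta)$ there. This gives (1.5) and part 1.

Suppose that $\beta(z(s))$ is strictly increasing in $s$. By (5.3), $K$ is then convex on each component of $\{K>0\}$, and it vanishes at both ends of the component. So there is no such component. Therefore $K\equiv0$, $|h|^2=2\beta$, and $W(h)>0$.

In part 2 we have $p=(1,p_2)$, with $p_2(1)=0$ and
$$
\dot p_2=-\varsigma\varsigma'/\lambda-\lambda\beta'<0.
$$
Thus $\dot y=p_2/\lambda>0$ on $[0,1)$, and the previous paragraph applies to every optimal control. Since the minimum defining $w$ is attained, $w>0$. The stated equations follow from $h=(\varsigma/\lambda,\dot y)$, $\lambda=E/(2\beta)$ and $\dot y(1)=0$.

In part 3 we have $p(1)=1$ and $\dot p=-\lambda\beta'<0$. So $h=p/\lambda>0$, and the same paragraph gives $\dot z=\sqrt{2\beta(z)}$ and $E=\sqrt{2\beta(v)}$. The substitution $x=z(s)$ in (1.5) gives the formula for $w$. ∎

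## References

1. E. Aïdékon, J. Berestycki, É. Brunet and Z. Shi. Branching Brownian motion seen from its tip. *Probab. Theory Related Fields* 157, 2013.
2. L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. *Probab. Theory Related Fields* 157, 2013.
3. M. A. Belloum. The extremal process of a cascading family of branching Brownian motion. arXiv:2202.01584.
4. M. A. Belloum and B. Mallein. Anomalous spreading in reducible multitype branching Brownian motion. *Electron. J. Probab.* 26, 2021.
5. G.Ben Arous. Méthodes de Laplace et de la phase stationnaire sur l'espace de Wiener. *Stochastics* 25, 1988.
6. G. Ben Arous and A. Rouault. Laplace asymptotics for reaction-diffusion equations. *Probab. Theory Related Fields* 97, 1993.
7. J. Berestycki, É. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. *Stochastic Process. Appl.* 125, 2015.
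8. J. Berestycki, D. Geldbach and M. Pain. Polynomial slowdown in an angle-dependent 2d branching Brownian motion. arXiv:2506.10623.
9. J. D. Biggins. Spreading speeds in reducible multitype branching random walk. *Ann. Appl. Probab.* 22, 2012.
10. E. Bolthausen. Laplace approximations for sums of independent random vectors. II. Degenerate maxima and manifolds of maxima. *Probab. Theory Related Fields* 76, 1987.
11. E. Bouin, C. Henderson and L. Ryzhik. The Bramson logarithmic delay in the cane toads equations. arXiv:1610.03285.
12. M. Bramson. Maximal displacement of branching Brownian motion. *Comm. Pure Appl. Math.* 31, 1978.
13. L. C. Evans and P. E. Souganidis. A PDE approach to geometric optics for certain semilinear parabolic equations. *Indiana Univ. Math. J.* 38, 1989.
14. M. Fang and O. Zeitouni. Slowdown for time inhomogeneous branching Brownian motion. *J. Stat. Phys.* 149, 2012.
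15. M. Freidlin. Limit theorems for large deviations and reaction-diffusion equations. *Ann. Probab.* 13, 1985.
16. S. C. Harris and M. I. Roberts. The many-to-few lemma and multiple spines. *Ann. Inst. Henri Poincaré Probab. Stat.* 53, 2017.
17. H. Hou, Y.-X. Ren and R. Song. Extremal process for irreducible multitype branching Brownian motion. arXiv:2303.12256.
18. H. Ma and Y.-X. Ren. Double jump in the maximum of two-type reducible branching Brownian motion. arXiv:2305.09988.
19. H. Ma and Y.-X. Ren. From 0 to 3: Intermediate phases between normal and anomalous spreading of two-type branching Brownian motion. arXiv:2312.13595.
20. P. Maillard and O. Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. *Ann. Inst. Henri Poincaré Probab. Stat.* 52, 2016.
21. B. Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. *Stochastic Process. Appl.* 125, 2015.
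22. J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Power-like delay in time inhomogeneous Fisher-KPP equations. *Comm. Partial Differential Equations* 40, 2015.
23. M. I. Roberts and J. Schweinsberg. A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate. arXiv:2006.10798.
24. A. Stavrianidi. Long-time behavior for systems of Fisher-KPP type with interacting components. arXiv:2605.27783.
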